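\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Infinite rank over $\mathbf{Q}^{\ab}$ when $j=1728$]{Infinite rank over $\mathbf{Q}^{\ab}$ of elliptic curves with $j$-invariant $1728$ over quadratic fields}
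\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Im and Larsen proved that an elliptic curve over a quadratic field has infinite rank over $\bbq^{\ab}$, provided that $j\notin\{0,1728\}$. We remove the restriction $j\neq 1728$, for every quadratic field and every quartic twist. The points come from a descent in a pencil of curves of genus $1$ over $\bbq$, combined with the rank one $2$-converse theorem. The case $j=0$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of G.\ Frey and M.\ Jarden \cite{FJ} says that an elliptic curve over $\bbq$ acquires infinite rank over $\bbq^{\ab}$. Their question about abelian varieties in general has a positive answer for Jacobians of abelian covers of the line \cite{RW,P}, but it is open even for Weil restrictions of elliptic curves. The first case is the following.

\begin{question}\label{question}
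Let $E$ be an elliptic curve over a quadratic field $K$. Is the rank of $E(\bbq^{\ab})$ infinite?
\end{question}

For abelian fields of odd degree, E.\ Kobayashi \cite{Ko} deduced the analogous statement from conjectures on $L$-functions. B.-H.\ Im and M.\ Larsen \cite{IL} answered Question~\ref{question} when $j(E)\notin\{0,1728\}$, and also treated certain Legendre curves over cubic and quartic fields. Following J.-F.\ Mestre \cite{M} and M.\ Kuwata and L.\ Wang \cite{KW}, they use a rational curve on the Kummer surface of $\mathrm{Res}_{K/\bbq}E$. This curve degenerates at the two excluded values of $j$. We settle the case $j=1728$, and so obtain the following.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a quadratic field, with $j(E)\ne0$. Then $E(\bbq^{\ab})$ has infinite rank.
\end{thm}

A principally polarized abelian surface over $\bbq$ is a Jacobian, a product, or a Weil restriction \cite[Theorem~3.1]{GGR}. Hence every such surface has infinite rank over $\bbq^{\ab}$, with the possible exception of Weil restrictions of curves with $j=0$.

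In place of a rational curve we use a pencil of curves of genus $1$ which has no evident section, and we show that infinitely many of its fibres have rational points. The method is that of H.P.F.\ Swinnerton-Dyer \cite{SD,CSS,BS}, with local conditions changed one prime at a time as in \cite{MR}. It normally assumes the finiteness of Tate--Shafarevich groups, Schinzel's hypothesis, and a genericity condition. We assume none of these.

Finiteness is replaced by a converse to the theorem of Gross--Zagier and Kolyvagin (Theorem~\ref{converse}), which we quote from \cite{FW,O}. J.-L.\ Colliot-Th\'el\`ene and A.N.\ Skorobogatov \cite{CS} use converse theorems in the same way for other surfaces. Schinzel's hypothesis is replaced by a second moment argument in the spirit of \cite{SS}; for other results on simultaneous prime values of linear and quadratic forms, see \cite{FoI,AW}. When genericity fails we control a second descent, an idea which Y.\ Harpaz \cite{Hz} developed for Kummer varieties.

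We have not been able to answer Question~\ref{question} for $j=0$. The corresponding pencil has singular fibres over two quadratic points, and the method would require two binary quadratic forms to be prime simultaneously.

Sections 2--4 set up the descent for $y^2=x^3-ax$. The last three sections treat the three cases which arise, according to $K$ and the norm of $a$. Theorem~\ref{main} follows from \cite{IL} and Theorems~\ref{nonsquare}, \ref{square} and~\ref{gauss}.

\section{A Pencil of Quartics}

Let $K=\bbq(\sqrt m)$ with $m$ squarefree, and put $\delta=2\sqrt m$. We write $\bar z$ and $N(z)$ for the conjugate and the norm of $z$, and $z=R(z)+I(z)\sqrt m$. The same notation applies in $K_v=K\otimes\bbq_v$. The symbol $\sim$ means equality modulo squares, and $\gen{\ \cdot\ }$ denotes a group of square classes.

For $a\in K^*$, put $n=N(a)$ and
$$E_a\colon y^2=x^3-ax.$$
Every elliptic curve over $K$ with $j=1728$ has this form. We call $a$ \emph{good} if $E_a(\bbq^{\ab})$ has infinite rank. Rational numbers are good by \cite{FJ}.

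\begin{lem}\label{equiv}
Goodness depends only on the class of $a$ modulo fourth powers in $\bbq^{\ab}$. The following are such fourth powers: the elements of $\pm\bbq^{*2}$; the elements $\xi^2$ with $\xi\in K^*$ and $N(\xi)\in\gen m$; and, if $m=-1$, the elements $\xi/\bar\xi$.
\end{lem}

\begin{proof}
The assertions about goodness and about $\pm\bbq^{*2}$ are clear. If $N(\xi)\in\gen m$, then $K(\sqrt\xi)/\bbq$ is Galois of degree at most $4$, hence abelian. If $m=-1$, conjugation inverts both $\xi/\bar\xi$ and $i$, so $K((\xi/\bar\xi)^{1/4})/\bbq$ is abelian by Kummer theory.
\end{proof}

For $\zeta\in K^*$, regard $I(\zeta w^4)$ as a binary quartic form in $w\in K$, and consider the curve of genus $1$ over $\bbq$
$$C_\zeta\colon t^2=I(\zeta w^4).$$
It depends only on $\zeta$ modulo $\bbq^{*2}K^{*4}$. The same definition applies over $\bbq_v$. Over a field containing $K$, the equation becomes
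\begin{equation}\label{diag}
t^2=c_1w_1^4+c_2w_2^4,\qquad c_1=\zeta/\delta,\quad c_2=-\bar\zeta/\delta .
\end{equation}
Let $J_D$ be the curve $y^2=x^3+Dx$, and let $T=(0,0)$. The classical covariants of the quartic make $C_\zeta$ a $2$-covering of $J_D$, with $D=mN(\zeta)$, through the map
\begin{equation}\label{cover}
x=\frac{N(\zeta)N(w)^2}{t^2},\qquad y=\frac{N(\zeta)N(w)R(\zeta w^4)}{t^3}.
\end{equation}
Thus the class of $C_\zeta$ in $H^1(\bbq,J_D[2])$ has image $N(\zeta)\sim mD$ in the group $H^1(\bbq,J_D[2]/\gen T)=\bbq^*/\bbq^{*2}$. In the model (\ref{diag}), $T$ acts by changing the signs of $w_1$ and $t$. Twisting by a square class $\kappa\in H^1(\gen T)$ therefore replaces $(c_1,c_2)$ by $(\kappa c_1,\kappa^{-1}c_2)$.

The pencil we use is
$$Y_r:=C_{a/z},\qquad z:=r+\sqrt m,\qquad r^2\ne m.$$
The Jacobian of $Y_r$ is $J_{D_r}$, where $D_r=mn/(r^2-m)$.

\begin{lem}\label{points}
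Suppose that for infinitely many primes $\fp$ of $K$ there are $r\in\bbq$ and $(w,t)\in Y_r(\bbq)$ such that $t\neq0$ and $\ord_\fp(tz)$ is odd. Then $a$ is good.
\end{lem}

\begin{proof}
We have $aw^4/(zt^2)=s+\sqrt m$ for some $s\in\bbq$. For $x=tz/w^2$ this gives
$$x^3-ax=(tz/w^3)^2\,d,\qquad d=t(r-s)\in\bbq .$$
If $a$ is a unit at $\fp$, the left side has odd order at $\fp$, because $x$ has. So $K(\sqrt d)/K$ is ramified at $\fp$, and we get a point of $E_a(K(\sqrt d))$, with $y\neq 0$, on which the Galois group acts by $-1$. Infinitely many fields $K(\sqrt d)\subset\bbq^{\ab}$ occur. By Northcott's theorem only finitely many of the points are torsion. Non-torsion points belonging to distinct quadratic characters are linearly independent.
\end{proof}

\section{A Descent}

We first recall descent by the isogeny $J_D\to J_{-4D}$ with kernel $\gen T$. Let $W_v(D)\subset\bbq_v^*/\bbq_v^{*2}$ be the image of $J_D(\bbq_v)$ under $(x,y)\mapsto x$, $T\mapsto D$. Then $W_v(-4D)=W_v(D)^\perp$ for the Hilbert symbol. In particular $D\in W_v(D)$ and $-D\in W_v(D)^\perp$.

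Let $\ell$ be an odd prime. If $4\mid\ord_\ell D$, then $W_\ell(D)$ is the group of unit classes. Otherwise the reduction is additive, and $W_\ell(D)$ is the image of the $2$-torsion:
\begin{equation}\label{odd}
W_\ell(D)=\begin{cases}\gen{-1,\sqrt{-D}}&\text{if }-D\in\bbq_\ell^{*2},\\ \gen D&\text{otherwise.}\end{cases}
\end{equation}
So if $\ell\equiv3\pmod4$ and $\ord_\ell D\equiv2\pmod 4$, then $W_\ell(D)$ is trivial when $D$ is a square, and is the whole group when $-D$ is a square. At the prime $2$,
\begin{equation}\label{two}
W_2(D)^\perp=\gen{-D}\qquad\text{if }\ord_2D\equiv1\pmod4 .
\end{equation}
Indeed, if $\ord_2D=1$ there is a point with $x=1+D$, so $\dim W_2(D)\ge2$.

Let $\Sel(D)$ be the group of classes in $\bbq^*/\bbq^{*2}$ which lie in $W_v(D)$ for all $v$. There is an exact sequence
\begin{equation}\label{exact}
0\to\Sel(-4D)/\gen{-D}\to\Sel_2(J_D)\to\Sel(D).
\end{equation}
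The Cassels--Tate pairing $\langle\ ,\ \rangle_{\mathrm{CT}}$ on $\Sel_2(J_D)$ is alternating. The kernel of its restriction to $\Sel(-4D)$ is the image of $\Sel_2(J_{-4D})$; see \cite{C4,C8,Fi}.

The following theorem is the one input which we take from preprints. It follows from \cite[Theorem~1.1]{FW} and the theorem of Gross--Zagier and Kolyvagin. It is also a special case of \cite[Theorem~1.1]{O}; see also \cite{Kr}.

\begin{thm}\label{converse}
Let $D\in\bbq^*$. If the $2^\infty$-Selmer group of $J_D$ has $\bbz_2$-corank $1$, then $J_D(\bbq)$ has rank $1$.
\end{thm}

\begin{lem}\label{soluble}
Let $C_\zeta$ be everywhere locally soluble, and suppose that $D=mN(\zeta)$ has odd order at some prime not dividing $m$. Assume that $\Sel(D)=\gen{m,D}$, that the Cassels--Tate pairing is non-degenerate on $\Sel(-4D)/\gen{-D}$, and that $C_\zeta$ is orthogonal to this group. Then $C_\zeta$ has a rational point, and $t\ne0$ at this point.
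\end{lem}

\begin{proof}
The $2$-primary torsion of $J_D(\bbq)$ is $\gen T$, since neither $D$ nor $-D$ is a square. The classes of $T$ and $C_\zeta$ show that the last map in (\ref{exact}) is onto. Hence $V=\Sel_2(J_D)/\gen T$ contains the non-degenerate space $\Sel(-4D)/\gen{-D}$ as a hyperplane. So $\dim V$ is odd, and the radical of $V$ is the line orthogonal to this hyperplane.

The $2^\infty$-Selmer corank has the parity of $\dim V$ and is at most the dimension of the radical, so it is $1$. By Theorem~\ref{converse}, the radical is the image of $J_D(\bbq)$. It contains the class of $C_\zeta$, so $C_\zeta(\bbq)\neq\emptyset$. Finally, $t=0$ would make $N(\zeta)$ a square.
\end{proof}

From now on $a\notin\bbq$. Multiplying by a rational square, which changes none of the curves $Y_r$, we assume that $a\in\bbz[\sqrt m]$. Let $S_0$ consist of $\infty$ and the primes dividing $210\,mn\,I(a)$. Put
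$$L=K(\sqrt{\bar a}),\qquad \Lambda=(\bbq^*\cap L^{*2})/\bbq^{*2}.$$
If $n$ is not a square, then $\Lambda=\gen m$. If $n$ is a square, then $a=\lambda\xi^2$ with $\lambda\in\bbq^*$ by Hilbert's Theorem 90, and $\Lambda=\gen{m,\lambda}$. In both cases $\Lambda$ consists of classes of $S_0$-units.

\begin{lem}\label{local}
Let $\ell\notin S_0$ and $r\in\bbq_\ell$. Then $Y_r(\bbq_\ell)\ne\emptyset$ in each of the following cases.
\begin{enumerate}
\item[(O)] $z$ is a unit times a fourth power. Here $W_\ell(D_r)$ is the group of unit classes.
\item[(A)] There is a prime $\fl\mid \ell$ of $K$ of degree one at which $\bar a$ is a square and $j=\ord_\fl z>0$. For fixed $\fl$ and $j$ we have $\ord_\ell D_r=-j$, and the unit part of $D_r$ can be given either square class.
\item[(B)] $\ord_\ell r=-1$, and the form $I(aw^4)$ has a zero over $\bbq_\ell$. Here $\ord_\ell D_r=2$ and $D_r\sim m$ in $\bbq_\ell$.
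\end{enumerate}
\end{lem}

\begin{proof}
In case (O) the curve has good reduction. In case (A), $\bar z\equiv-\delta\pmod\fl$, so the coefficient $c_2\equiv\bar a/\delta^2$ in (\ref{diag}) is a square. The image of $z$ in $K_\fl$ is an arbitrary element of order $j$, which gives the assertion on $D_r$. In case (B), a multiple of $I(aw^4/z)$ is congruent to the separable form $I(aw^4)$, so Hensel's lemma gives a point with $t=0$. A zero of $I(aw^4)$ shows that $n$ is a square in $\bbq_\ell$.
\end{proof}

An \emph{admissible family} consists of a finite set of places $S\supset S_0$ and elements $r_v\in\bbq_v$, for $v\in S$, with $r_v^2\neq m$ and $Y_{r_v}(\bbq_v)\ne\emptyset$. A suitable $r_v$ exists at every place, as one sees by taking $z=a/I(a)$. Write $W_v=W_v(D_{r_v})$, let $U$ be the group of square classes of $S$-units of $\bbq$, and put
$$G=U\cap\prod_{v\in S}W_v,\qquad G'=U\cap\prod_{v\in S}W_v^\perp .$$
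By (\ref{cover}), $m\in G$. The space $\prod_{v\in S}\bbq_v^*/\bbq_v^{*2}$ has dimension $2|S|$, and $U$ is its own orthogonal complement there. Hence
\begin{equation}\label{index}
\dim G-\dim G'=\sum_{v\in S}(\dim W_v-1).
\end{equation}

We shall enlarge families by adjoining primes $\ell$ of the types in Lemma~\ref{local}. A prime of type (O) changes neither group. If $W_\ell$ is the whole group, $G'$ is replaced by the subgroup of its elements which are squares at $\ell$. If $W_\ell$ is trivial, the same happens to $G$, while $G'$ can only grow, by the amount which (\ref{index}) dictates.

\begin{lem}\label{reduce}
Suppose that $-1\notin\Lambda$. An admissible family with $G\cap\Lambda=\gen m$ can be enlarged by primes of type \textup{(A)} so that $G$ becomes $\gen m$ and $G'$ becomes $G'\cap\Lambda$.
\end{lem}

\begin{proof}
For $e\notin\Lambda$, Chebotarev's theorem gives infinitely many primes of $L$ of degree one at which $-1$ and $e$ are both non-squares. At the prime $\ell$ below, type (A) with $j=2$ allows us to make $W_\ell$ either the whole group or trivial. The elements of $\Lambda$ are squares at $\ell$, so $G\cap\Lambda$ and $G'\cap\Lambda$ do not change. Using the first option repeatedly, we remove all $e\notin\Lambda$ from $G'$. Using the second, we then remove all $e\notin\Lambda$ from $G$. Each of the latter steps lowers $\dim G$ by one, so it leaves $G'$ unchanged by (\ref{index}).
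\end{proof}

\section{A Choice of Primes}

In this section we pass from an admissible family to a fibre over $\bbq$. The point is that $z$ matters only modulo fourth powers, which gives us a parameter to average over.

Let $S\supset S_0$ be finite. Let $\Omega/\bbq$ be a finite Galois extension unramified outside $S$, and let $q_0\notin S$ be a prime which splits completely in $\Omega$. Let $u_0\in K$ be integral outside $S$, with $I(u_0)=q_0$. Take positive integers $M_0\mid M$, each divisible by exactly the primes of $S$, such that $\Omega\cap\bbq^{\ab}\subset\bbq(\mu_{M_0})$ and $Mu_0\in M_0\bbz[\sqrt m]$. Put
$$\Gamma=u_0+M\bbz[\sqrt m],\qquad w_k=k^2-M^2\bar a\quad(k\equiv1\bmod M).$$
Note that $w_k-\bar w_k=M^2\delta I(a)$ is an $S$-unit. Let $\cQ$ be the set of primes $q\equiv q_0\pmod{M_0}$ which split completely in $\Omega$.

\begin{lem}\label{primes}
Let $\Delta\subset K\otimes\bbr$ be a closed disc on which $I>0$. Put $Z=(\log X)^4$ and $H=Z^{A_0}$, where $A_0$ is a large constant. Consider the $u\in\Gamma\cap X\Delta$ which are divisible by no rational prime outside $S$. For all but $o(X^2/\log X)$ of them, there is a $k\in(H,2H]$, $k\equiv1\pmod M$, with $I(uw_k^4)\in\cQ$.
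\end{lem}

\begin{proof}
On $\Gamma\cap X\Delta$ the linear form $F_k(u)=I(uw_k^4)$ takes positive integer values, of size $\asymp XH^8$ and congruent to $q_0$ modulo $M_0$. Let $\rho_\ell(b)$ be $0$ if $\ell\mid b$, and $\ell/(\ell-1)$ otherwise. Put
$$g(b)=[\Omega:\Omega\cap\bbq^{\ab}]\,1_{\cQ}(b)\log b-\prod_{\ell\le Z}\rho_\ell(b),$$
$$\mu_d(b)=\prod_{\ell\mid d}\rho_\ell(b)-\prod_{\ell\mid d,\ \ell\le Z}\rho_\ell(b).$$
Apply the Siegel--Walfisz theorem for $\Omega$ \cite{Go} to the first term of $g$, and the fundamental lemma of the sieve \cite[Chapter~6]{FrI} to the second. For every $A$ we get
\begin{equation}\label{sw}
\sum_{b\le x,\ b\equiv b_0\ (d)}\bigl(g(b)-\mu_d(b)\bigr)\ll_A X(\log X)^{-A},
\end{equation}
uniformly for $M_0\mid d$, $b_0\equiv q_0\pmod{M_0}$, and $d$ and $x/X$ bounded by a fixed power of $\log X$.

We estimate
$$\mathcal V=\sum_{u\in\Gamma\cap X\Delta}\Bigl(\sum_k g(F_k(u))\Bigr)^2 .$$
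Since $a\notin\bbq$, each $F_k$ is proportional to $O(1)$ of the $F_{k'}$. These pairs contribute $O(HX^2\log^2X)$. For any other pair, $(F_k,F_{k'})$ maps $\Gamma$ bijectively onto a union of cosets of $d\bbz^2$, where $M\mid d$ and $d\ll H^{16}$. The image of $X\Delta$ is convex. Applying (\ref{sw}) in each variable in turn, we obtain
$$\sum_u g(F_k(u))g(F_{k'}(u))=\sum_u\mu_d(F_k(u))\mu_d(F_{k'}(u))+O(X^2/Z).$$
We always have $\mu_d(b)\ll\log H$. Moreover $\mu_d(b)\ll(\log H)^2/Z$, unless $b$ is divisible by one of the $O(\log H)$ primes $\ell>Z$ dividing $d$. Such an $\ell$ does not divide $w_k^4$, so it divides $F_k(u)$ for $O(X^2/\ell)$ values of $u$. The last sum is therefore $O(X^2(\log H)^3/Z)$, and
$$\mathcal V\ll X^2H^2(\log X)^{-2}.$$

Now let $u$ be one of the exceptions, and let $\ell\notin S$, so that $\ell\ge11$. As a polynomial in $k$,
$$F_k(u)=I(u)k^8-4M^2I(u\bar a)k^6+\cdots$$
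is non-zero modulo $\ell$, because $\ell\nmid u$ and $\ell\nmid I(a)$. So it has at most $8$ roots. If $A_0$ is large, the fundamental lemma gives $\gg H(\log Z)^{-8}$ values of $k$ for which $F_k(u)$ has no prime factor up to $Z$. As no $F_k(u)$ lies in $\cQ$, the element $u$ contributes $\gg H^2(\log Z)^{-16}$ to $\mathcal V$. Hence there are $O(X^2(\log\log X)^{16}(\log X)^{-2})$ exceptions.
\end{proof}

\begin{prop}\label{global}
Let $(r_v)_{v\in S}$ be an admissible family, and fix a small neighbourhood of each $r_v$. Let $\Omega/\bbq$ be a finite Galois extension, unramified outside $S$, which contains $L$, the square roots of the $S$-units of $\bbq$, and the splitting field of $I(aw^4)$. Then there is a coset of the commutator subgroup of $\Gal(\Omega/K)$ such that, for each $\sigma$ in this coset, there are $r\in\bbq$ in the given neighbourhoods with the following properties.
\begin{enumerate}
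\item Away from $S$, the ideal $(z)$ is $\fl_0\,\fp\,(w_k)^4(q)^{-1}$, with pairwise coprime factors. Here $\fl_0$ lies over a prime $\ell_0$; the primes $\ell_0$ and $q$ split completely in $\Omega$; and $\fp$ has prime norm $p$ and Frobenius $\sigma$. The prime $p$ can be taken arbitrarily large. The integer $M$ defining $w_k$ is divisible by any power, prescribed in advance, of the primes of $S$.
\item $Y_r$ is everywhere locally soluble, and $\bar a$ is a square at $\fp$.
\item $\Sel(D_r)=G\times\gen{D_r}$ and $\Sel(-4D_r)=G'\times\gen{-D_r}$. The elements of $G$ and $G'$ are squares at $\ell_0$, $p$ and $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a prime $\ell_0\notin S$ which splits completely in $\Omega$, and $r_{\ell_0}$ of type (A) with $j=1$ and $W_{\ell_0}=\gen{\ell_0}$. Put $S'=S\cup\{\ell_0\}$. We may assume that the class of $z$ modulo $K_v^{*4}$ is constant on a chosen neighbourhood of $r_v$, for each $v\in S'$. Since $\Omega$ is unramified at $\ell_0$, there is a prime $q_0\notin S'$ which splits completely in $\Omega$ and is a non-residue modulo $\ell_0$. Choose an $S'$-integer $r_*$ in the neighbourhoods at the finite places of $S'$. We apply Lemma~\ref{primes} to $S'$, with $u_0=q_0(r_*+\sqrt m)$, with $M_0$ sufficiently divisible, and with $\Delta$ a small disc about $r_\infty+\sqrt m$.

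Consider the $u\in\Gamma\cap X\Delta$ which generate a prime $\fp$ of degree one away from $S'$. These primes lie in one narrow ray class. Some $\sigma\in\Gal(\Omega/K)$ is compatible with this class, and then so is its product with any element of the commutator subgroup. For compatible $\sigma$, there are $\gg X^2/\log X$ such $u$ for which $\fp$ has Frobenius $\sigma$. This is Hecke's equidistribution theorem \cite[Chapter~XV, \S5]{La}, applied in the fixed field of $\sigma$. By Lemma~\ref{primes}, one of these $u$ has $I(uw_k^4)=q\in\cQ$ for some $k$. Define $r$ by $z=uw_k^4/q$. For large $X$ it lies in all the neighbourhoods. Since $p\asymp X^2$, $q\asymp XH^8$ and $N(w_k)\asymp H^4$, we have (1).

The curve $Y_r$ is soluble at the places of $S'$. It is of type (B) at $q$, and of type (O) at every other prime except $p$. Therefore the conic $t^2=I(aw^2/z)$, to which $Y_r$ maps, is soluble at all places other than $p$, and hence at $p$. At $\fp$ its equation is $t^2=c_1w_1^2+c_2w_2^2$, where $c_1$ has odd order and $c_2\equiv\bar a/\delta^2$ is a unit. So $\bar a$ is a square at $\fp$, and $p$ is of type (A). This proves (2).

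Since $\ord_pD_r$ is odd, $\Sel(D_r)$ is the product of $\gen{D_r}$ and its subgroup of classes of the form $e\,\ell_0^iq^j$, with $e\in U$ and $i,j\in\{0,1\}$. Every $e\in U$ is a square at $\ell_0$ and $q$. The condition at $\ell_0$ forces $j=0$. By (\ref{odd}), $W_q(D_r)$ contains no non-trivial unit class, so quadratic reciprocity forces $i=0$. The conditions at $S$ then say that $e\in G$. Conversely, any $e\in G$ lies in $W_v(D_r)$ for all $v\ne p$. Thus $(e,-D_r)_v=1$ for $v\neq p$, and hence for $v=p$. So $e$ is a square at $p$. The argument for $-4D_r$ is the same.
\end{proof}

\begin{cor}\label{first}
If some admissible family has $G=\gen m$ and $G'=1$, then $a$ is good.
\end{cor}

\begin{proof}
By Lemma~\ref{soluble}, the fibres given by Proposition~\ref{global} have rational points with $t\ne0$. The order of $tz$ is odd at one of $\fp$ and $\bar\fp$, so Lemma~\ref{points} applies.
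\end{proof}

\section{The Non-square Case}

In this section $m\neq-1$ and $n$ is not a square, so that $[L:K]=2$ and $\Lambda=\gen m$. Lemma~\ref{reduce} cannot remove $m$ from $G'$, and we have to compute some Cassels--Tate pairings. Let $Y$ be the total space of the pencil over the affine line with the points $r^2=m$ removed.

\begin{lem}\label{brauer}
For each $e\in\bbq^*$ there are a class $\cA_e\in\Br Y$, a character $\chi_e\colon\Gal(\bar\bbq/L)\to\bbq/\bbz$ and a number field $\Omega_e$ with the following properties.
\begin{enumerate}
\item If $r\in\bbq$, $e\in\Sel(-4D_r)$, and $(P_v)$ is an adelic point of $Y_r$, then $\langle Y_r,e\rangle_{\mathrm{CT}}=\sum_v\inv_v\cA_e(P_v)$.
\item For all but finitely many $\ell$, and all $r\in\bbq_\ell$, there is a point of $Y_r(\bbq_\ell)$ at which the invariant of $\cA_e$ is
\begin{itemize}
\item $0$, if $z$ is a unit (and then every point will do);
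\item $j\chi_e(\Frob_\fL)$, if $j=\ord_\fL z>0$ for a prime $\fL\mid\ell$ of $L$ of degree one;
\item $0$, if $\ord_\ell r=-1$ and $\ell$ splits completely in $\Omega_e$.
\end{itemize}
\item Let $g\in\Gal(\bar\bbq/L)$, and let $\tau\in\Gal(\bar\bbq/K)$ be non-trivial on $L$. Then $\chi_e(\tau g\tau^{-1}g^{-1})$ is $0$ if $g$ fixes $\sqrt e$, and $1/2$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Pic Y_{\bar\bbq}$ is the Picard group of the generic fibre over $\bar\bbq(r)$. By Tsen's theorem it contains $T$. So $e\in H^1(\bbq,\gen T)$ defines a class in $H^1(\bbq,\Pic Y_{\bar\bbq})$. The group of units of $Y_{\bar\bbq}$ is $\bar\bbq^*\times\bbz[\Gal(K/\bbq)]$, and $H^3(\bbq,\bar\bbq^*)=H^3(K,\bbz)=0$. By the Hochschild--Serre spectral sequence, our class comes from an algebraic class $\cA_e\in\Br Y$. Now (1) is Manin's description of the Cassels--Tate pairing \cite[Theorem~6.2.3]{Sk}.

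The first case of (2) follows by spreading out, since $\Br\bbz_\ell=0$. For the other two we use the following fact \cite[Corollaire~2.4.3]{Ha}. Suppose that a Brauer class of the function field of a smooth curve has residue $\chi$ at a closed point. For almost all $\ell$, if a $\bbq_\ell$-point meets the closure of that point with multiplicity $j$ at a prime $\fL$, then the invariant there is $j\chi(\Frob_\fL)$.

The curve $t^2=I(az^3)$ maps to $Y$ by $w=z$. It has the closed point $(r,t)=(-\sqrt m,\delta\sqrt{\bar a})$, with residue field $L$, at which $r+\sqrt m$ is an \'etale coordinate. Taking for $\chi_e$ the residue of $\cA_e$ there, we get the second case. Next, the $w$-line maps to $Y$ by $t=0$, $r=R(aw^4)/I(aw^4)$. Let $\Omega_e$ be a Galois extension of $\bbq$ which splits the form $I(aw^4)$ and the residues of $\cA_e$ at its zeros. The point found in Lemma~\ref{local}(B) then gives the third case.

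For (3), take $j=1$. The primes $\fL$ and $\tau\fL$ give the points $(z,\pm t)$ of $Y_r$. Up to sign, their difference in $J_{D_r}(\bbq_\ell)$ is the image of either under (\ref{cover}), so its $x$-coordinate has odd order. The two invariants differ by the Tate pairing of this difference with $e$ \cite{Li}, which is the Hilbert symbol $(e,x)_\ell$. So they agree exactly when $e$ is a square at $\ell$. Chebotarev's theorem finishes the proof.
\end{proof}

\begin{thm}\label{nonsquare}
If $m\ne-1$ and $N(a)$ is not a square, then $E_a(\bbq^{\ab})$ has infinite rank.
\end{thm}

\begin{proof}
\emph{Step 1: a special case.} Suppose that $n=-c^2$ with $c\in\bbq$ and $2c\in\gen{-1,m}$. Then $m$ is a norm from $K$, and Lemma~\ref{equiv} reduces us to $n=-4$. For infinitely many primes $p$ there is a $\xi\in\bbz+\sqrt m$ with $\ord_pR(a\xi^4)=1$ and $p\nmid N(\xi)I(a\xi^4)$. Write
$$a\xi^4/N(\xi)^2=2(r+\sqrt m)/s,\qquad r,s\in\bbq.$$
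Taking norms gives $r^2+s^2=m$. It follows that
$$w=\xi\,(r^2+2s\sqrt m),\qquad t=4N(\xi)\,r\,(r^2+2s^2)$$
is a point of $Y_r$. For large $p$ we have $\ord_pt=1$, and $z$ is a unit at $p$. So $a$ is good by Lemma~\ref{points}. We exclude this case from now on.

\emph{Step 2: the family.} If $n=-c^2$, choose a prime $q_1\notin S_0$ which splits completely in $F=K(i,(a/\bar a)^{1/4})$ and at which $2c$ is a non-square. This is possible because $\sqrt{2c}\notin F$. Indeed, $F=K(i)(\sqrt{ia/c})$ and $\sqrt{2c}\notin K(i)$. So $\sqrt{2c}\in F$ would make $2ia$, and hence $a$, a square in $K(i)$. Then $a\in\pm K^{*2}$ and $n$ would be a square.

Choose $w_*\in K$ with $I(aw_*^4)\neq0$, and write $z_0=aw_*^4/I(aw_*^4)=r_0+\sqrt m$. If $n=-c^2$, we arrange that $\ord_{q_1}r_0=-1$; we can do so because $I(aw^4)$ has a simple zero modulo $q_1$. The fibre $Y_{r_0}$ has the rational point $P_0=(w_*,0)$.

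By Lemma~\ref{brauer}(3), $\chi_m$ is invariant under $\Gal(L/K)$, so it extends to a character $\psi$ of $\Gal(\bar\bbq/K)$. If $-4$ is a norm from $K$, fix $\eta\in K$ with $N(\eta)=-4$. Let $S_1\supset S_0$ be a finite set, containing $q_1$ if it is defined, outside which $z_0$ and $\eta$ are units, $\psi$ is unramified, and Lemma~\ref{brauer}(2) holds for $\cA_m$. Put $r_v=r_0$ for $v\in S_1$, and apply Lemma~\ref{reduce}. We get a family with $G=\gen m$ and $G'\subset\gen m$. By Corollary~\ref{first}, we may assume that $G'=\gen m$. Then $(m,m)_v=1$ for all $v$, so $\eta$ exists.

\emph{Step 3: one more prime.} The curve $Y'_r=C_{a\eta/z}$ is a $2$-covering of $J_{-4D_r}$ lying over the square class $-mD_r$. The other $2$-coverings over this class are its twists by the classes $\kappa\in H^1(\gen T)$. For $v\in S$ we have $-mD_{r_v}\in W_v^\perp$, so some twist of $Y'_{r_v}$ is soluble. The $\kappa$ which give soluble twists form a coset $\kappa_vW_v$. Define a character of $G'$ by
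$$\Phi(e)=\prod_{v\in S}(e,\kappa_v)_v .$$

We now adjoin a prime $\ell\equiv3\pmod4$ of type (A), with $j=2$ and $W_\ell$ trivial. The group $G$ stays equal to $\gen m$, and $G'$ becomes $\gen{m,f}$ with $\ord_\ell f$ odd. We claim that $\ell$ can be chosen so that $\Phi\ne1$ on the new $G'$. If $\Phi(m)=-1$, any choice will do. Otherwise $(\kappa_v)_{v\in S}$ is orthogonal to $G'$, so it lies in $U\cdot\prod W_v$. We may then assume that all the $\kappa_v$ equal one $S$-unit $\kappa$.

We check that $\kappa\bar\eta$ is not a square in $L$. If it were, then, since $N(\eta)<0$, we would have $\kappa\eta=a\beta^2$ with $\beta\in K$. Taking norms, $n=-c^2$ and $\kappa N(\beta)\sim\pm2c$. At $q_1$, both coefficients of the model (\ref{diag}) of the twist of $Y'_{r_0}$ by $\kappa$ have odd order, and
$$-c_1/c_2=(\bar z_0/z_0)\,(a/\bar a)^2\,(\kappa\beta/\bar\beta)^2 .$$
The first two factors are fourth powers in $\bbq_{q_1}$, and the third is not. Hence $c_1w_1^4+c_2w_2^4$ always has odd order. This contradicts the solubility of the twist.

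So we can take $\fl$ below a prime of $L$ of degree one at which $-1$ and $\kappa\bar\eta$ are non-squares. The twist of $Y'_{r_\ell}$ by $\bar\eta\in K_\fl=\bbq_\ell$ has the same coefficient $c_2$ as $Y_{r_\ell}$, and this is a square. Thus we may take $\kappa_\ell=\bar\eta$. By Hilbert reciprocity, $\Phi(f)=(f,\kappa\bar\eta)_\ell=-1$. This proves the claim.

Finally we adjoin primes with $r_v=0$. They are of type (O), and do not change $G$, $G'$ or $\Phi$. In this way we ensure that Lemma~\ref{brauer}(2) holds for $\cA_f$ outside $S$, and that there is a field $\Omega$ as in Proposition~\ref{global} which contains $\Omega_m$ and $\Omega_f$ and splits $\psi$ and $\chi_f$. Let $r$ be given by that proposition, for sufficiently small neighbourhoods and with $M$ divisible by the conductor of $\chi_f$. Then $\Sel(D_r)=\gen{m,D_r}$, and $\Sel(-4D_r)/\gen{-D_r}$ has basis $m,f$.

\emph{Step 4: the pairing is non-degenerate.} Otherwise $-mD_r$ lifts to $\Sel_2(J_{-4D_r})$. So the twist of $Y'_r$ by some $\kappa'\in\bbq^*$ is everywhere locally soluble. For $v\in S$ we have $\kappa'\in\kappa_vW_v$. Outside $S\cup\{\ell_0,p,q\}$, the curve $Y'_r$ has good reduction, so $\kappa'$ is a unit class. The elements of $G'$ are squares at $\ell_0$, $p$ and $q$. Hence $\Phi(e)=\prod_v(e,\kappa')_v=1$ for all $e\in G'$, contrary to Step~3.

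\emph{Step 5: orthogonality.} Let $\omega=k+M\sqrt{\bar a}$, so that $w_k=N_{L/K}(\omega)$. A prime $\fl$ dividing $w_k$ does not divide $\bar w_k$, so it has degree one. It splits in $L$, and exactly one prime $\fL$ above it divides $\omega$. At these primes we use Lemma~\ref{brauer}(2) with this $\fL$.

To compute $\langle Y_r,m\rangle_{\mathrm{CT}}$, take $P_v$ close to $P_0$ for $v\in S_1$. These places contribute $\sum_{v\in S_1}\inv_v\cA_m(P_0)$. This is $0$, since $P_0$ is rational and $z_0$ is an $S_1$-unit. Lemma~\ref{brauer}(2) covers all the other places, and $\psi$ vanishes at the primes over $q$. Hence
$$\langle Y_r,m\rangle_{\mathrm{CT}}=\sum_{\fl\notin S_1}\ord_\fl(z/z_0)\,\psi(\Frob_\fl)=0,$$
by Artin reciprocity, because $z/z_0$ is close to $1$ at the places of $S_1$.

To compute $\langle Y_r,f\rangle_{\mathrm{CT}}$, take $P_v$ close to a fixed point of $Y_{r_v}(\bbq_v)$ for each $v\in S$. These places contribute a constant $h$, independent of $r$. The primes $\ell_0$ and $q$ contribute $0$. The primes dividing $w_k$ contribute the value of $\chi_f$ on the ideal $(\omega^4)$, which is $0$ because $\omega\equiv1\pmod M$. Therefore
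$$\langle Y_r,f\rangle_{\mathrm{CT}}=h+\chi_f(\sigma).$$
Since $f\notin\Lambda$, Lemma~\ref{brauer}(3) gives a commutator in $\Gal(\Omega/K)$ on which $\chi_f$ is $1/2$. Multiplying $\sigma$ by it if necessary, we get $\langle Y_r,f\rangle_{\mathrm{CT}}=0$.

By Lemma~\ref{soluble}, $Y_r$ has a rational point with $t\ne0$. As $p$ is arbitrarily large, we conclude as in Corollary~\ref{first}.
\end{proof}

\section{The Square Case}

\begin{thm}\label{square}
If $m\ne-1$ and $N(a)$ is a square, then $E_a(\bbq^{\ab})$ has infinite rank.
\end{thm}

\begin{proof}
Write $a=\lambda\xi^2$ with $\lambda\in\bbq^*$, and put $\nu=N(\xi)$. We may change the sign of $\lambda$. Replacing $\xi$ by $\xi\sqrt m$ acts on square classes by
\begin{equation}\label{op1}
(m,\nu,\lambda)\mapsto(m,-m\nu,m\lambda).
\end{equation}
If $\nu\in\gen{-1,m}$, we may thus assume that $\nu\in\gen m$, and then $a$ is good by Lemma~\ref{equiv} and \cite{FJ}. So suppose that $-1$, $m$ and $\nu$ are independent modulo squares.

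We can also change the quadratic field. The element $\xi'=\xi+\bar\xi+2\sqrt\nu$ of $\bbq(\sqrt\nu)$ has norm $4mI(\xi)^2$, and $\xi\xi'=(\xi+\sqrt\nu)^2$. By Lemma~\ref{equiv}, we may replace $a$ by $\lambda\xi'^2$. This acts by
\begin{equation}\label{op2}
(m,\nu,\lambda)\mapsto(\nu,m,\lambda).
\end{equation}
If $\lambda\sim\pm\nu$, we apply (\ref{op2}), after which $\lambda\sim\pm m$. Choosing the sign of $\lambda$, we are left with two cases:
\begin{enumerate}
\item[(I)] $\lambda\notin\nu\gen{-1,m}$ and $-1\notin\Lambda=\gen{m,\lambda}$;
\item[(II)] $\lambda\sim m\nu$, so that again $-1\notin\Lambda$.
\end{enumerate}

We have $I(aw^4)=2\lambda\,I(\xi w^2)\,I(\sqrt m\,\xi w^2)$, and the two quadratic factors have discriminants $4\nu$ and $-4m\nu$. So type (B) is available at $\ell$ whenever $\nu$ or $-m\nu$ is a square there. If $\lambda\notin\gen m$, we include in our family a prime of type (B) at which $m$ is a square and $-1$ and $\lambda$ are not. There $W_\ell$ is trivial, so $G\cap\Lambda=\gen m$. For each $e\in\Lambda$ outside $\gen{-m,\nu}$, we include a prime of type (B) at which $-m$ and $\nu$ are squares and $-1$ and $e$ are not. There $W_\ell$ is the whole group, so $e\notin G'$. Thus
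$$G'\cap\Lambda\subset\gen{m,\lambda}\cap\gen{-m,\nu}.$$
In case (I) this intersection is trivial, and Lemma~\ref{reduce} and Corollary~\ref{first} finish the proof. In case (II) it is $\gen\nu$, so it is enough to choose $r_2$ with $\nu\notin W_2^\perp$.

In case (II), $a=m\xi/\bar\xi$ up to a rational square. The operations (\ref{op1}) and (\ref{op2}) preserve the condition $\lambda\sim\pm m\nu$, and they permute the three classes $m,\nu,-m\nu$ arbitrarily. These classes have product $-1$. Their Hilbert symbols in pairs are trivial, because $\nu$ is a norm from $K$. Moreover, the class of $a$ modulo $\bbq_2^{*2}K_2^{*4}$ does not change if $\xi$ is replaced by any element of $K_2^*$ whose norm is $\sim\nu$ in $\bbq_2$. There are three possibilities.

Suppose first that one of the three classes is a square in $\bbq_2$. We may assume that it is $m$, and that $\nu\sim e$ for some $e\in\bbz_2$ congruent to $2$ or $3$ modulo $4$. In $K_2=\bbq_2\times\bbq_2$ take $\xi=(e,1)$ and $z=(\delta e,\delta(e-1))$, so that $I(z)=1$. Then $c_1=1/4$, so the fibre is soluble, and $D_{r_2}=m^2/(4e(e-1))$. By (\ref{two}), $W_2^\perp=\gen{e(1-e)}$, which does not contain $e$.

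Suppose next that none of the classes is a square in $\bbq_2$, and that two of them have odd order. We may assume that $m$ is even and $\nu$ is a unit. Since $(m,\nu)_2=1$, we have $\nu\equiv3\pmod4$. So $R(\xi)$ and $I(\xi)$ are both odd, and $\ord_2I(a)=2$. Take $z=a/I(a)$. Then $D_{r_2}=mI(a)^2$ has order $5$, and $\nu\notin W_2^\perp$ by (\ref{two}).

In the remaining case all three classes are non-square units. Exactly one of them is $3$ modulo $4$, so we may assume that $m\equiv\nu\equiv5\pmod8$. Choose $r_2\in\bbq_2$ with $r_2^2=m(1+4m^2)$. Then $N(z)=4m^3\sim\nu$, so we may take $\xi=z$. This gives $a/z=z/(2m)^2$, so the fibre is soluble, and $D_{r_2}=1/4$. The point $(2,4)$ of $J_4$ shows that $2\in W_2$. Since $(2,5)_2=-1$, we again have $\nu\notin W_2^\perp$.
\end{proof}

\section{The Gaussian Case}

When $K=\bbq(i)$, primes of type (A) do not change the difference (\ref{index}). We adjust it at the prime $2$ instead.

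\begin{thm}\label{gauss}
For every $a\in\bbq(i)^*$, the group $E_a(\bbq^{\ab})$ has infinite rank.
\end{thm}

\begin{proof}
If $n$ is a square, then $a\in\bbq^*\cdot\xi/\bar\xi$ for some $\xi$, and $a$ is good by Lemma~\ref{equiv} and \cite{FJ}. So assume that $n$ is not a square. Then $\Lambda=\gen{-1}$.

We first find $r,s\in\bbq_2$ such that
$$(r^2+1)(s^2+1)\in n\,\bbq_2^{*4},\qquad\dim W_2(-s^2-1)=2 .$$
Write $n=2^j\epsilon$ with $\epsilon\equiv1\pmod4$. The fourth powers of units form the group $1+16\bbz_2$. If $4\nmid j$, choose $r\in\{0,1,1/2\}$ with $\ord_2(r^2+1)\equiv j-1\pmod4$. For $s=1,3,5,7$ we have $(s^2+1)/2\equiv1,5,13,9\pmod{16}$, so one of these values of $s$ works, by (\ref{two}).

If $4\mid j$, choose $s\in\{2,3/4\}$ and $r\in\{0,2,3/4\}$. The products represent $5,5^2,5^3,5^4$, and so all the classes of $\epsilon$. The point $(-1,2)$ of $J_{-5}$ and the points of order $2$ show that $W_2(-5)$ and $W_2(-25)$ contain $\gen{-1,5}$. Their orthogonal complements contain $5$, by the points $T$ of $J_{20}$ and $(5,25)$ of $J_{100}$. So both have dimension $2$.

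By Hilbert's Theorem 90, $(r+i)(s+i)\in a\,\bbq_2^{*2}\,\xi/\bar\xi$ for some $\xi\in K_2^*$. Approximate $\xi$ by an element of $K$ and replace $a$ by $a\xi/\bar\xi$, as Lemma~\ref{equiv} allows. Then $Y_r\cong C_{s+i}$ over $\bbq_2$. So $r_2=r$ gives a soluble fibre with $\dim W_2=2$.

We complete this to an admissible family with $\dim W_v=1$ for all $v\ne2$. At $\infty$ this is automatic, since $D_{r_\infty}<0$. At $\ell\equiv1\pmod4$ it is automatic because $-4$ is a fourth power, so that $W_\ell=W_\ell^\perp$. At $\ell\equiv3\pmod4$, put $b=\ell^{\ord_\ell a}$. The curve $C_b$ has the point $(1,0)$, hence also a $\bbq_\ell$-point $(w,t)$ with $t\ne0$. For $z=bw^4/t^2$ the fibre has good reduction, so it is soluble and $\dim W_\ell=1$.

Now $\dim G=\dim G'+1$ by (\ref{index}), and $-1\notin G'$ by the condition at $\infty$. If $G'\ne1$, we can therefore choose $e\in G$ and $e'\in G'$, both outside $\Lambda$. Adjoin a prime $\ell$ of type (A), with $j=1$, at which $e$ and $e'$ are non-squares. This does not change (\ref{index}). An element $x$ of the new $G'$ has $(e,x)_\ell=1$ by Hilbert reciprocity. So $x$ has even order at $\ell$, lies in the old $G'$, and is a square at $\ell$. In particular $x\ne e'$, and $G'$ has become smaller. After finitely many steps $G'=1$ and $G=\gen{-1}$, and Corollary~\ref{first} applies.
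\end{proof}

\end{document}
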